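\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Frac}{Frac}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The parametrized Gubeladze theorem]{A short proof of the parametrized Gubeladze theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

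\begin{abstract}
Corti\~nas and Thom proved that finitely generated projective modules over $C(X)[M]$ are free when $X$ is a contractible compact Hausdorff space and $M$ is a countable, abelian, cancellative, torsion-free, seminormal monoid. We give a short proof based on two observations. Germs of bounded continuous functions on the locally closed members of an ultrafilter form a valuation ring; this yields a finite stratification of $X$ with a bounded basis over each stratum. Bounded bases can then be glued locally, because compact semi-algebraic sets are neighborhood retracts. The proof applies to real and complex functions alike, and to monoids of any cardinality. Rosenberg's conjecture on the negative $K$-theory of $C(X)$ follows.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}\label{sec:intro}

Quillen \cite{quillen} and Suslin \cite{suslin} answered a question of Serre by showing that finitely generated projective modules over a polynomial ring over a field $k$ are free. Gubeladze \cite{gubeladze} extended this to the monoid algebra $k[M]$ of any abelian, cancellative, torsion-free, seminormal monoid $M$. In topology there is the elementary fact that vector bundles on a contractible compact space are trivial. Corti\~nas and Thom \cite[Theorem 1.1]{ct} found a common generalization of these statements, and our purpose is to give a short proof of it.

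Throughout, $\F$ is $\R$ or $\C$, compact spaces are Hausdorff, and $C(X)$ is the ring of continuous functions $X\to\F$. We prove the following (see Section \ref{subsec:free}).

\begin{theorem}\label{thm:main}
Let $M$ be an abelian, cancellative, torsion-free, seminormal monoid. If $X$ is a contractible compact space, then all finitely generated projective $C(X)[M]$-modules are free.
\end{theorem}

The theorem of \cite{ct} is the case where $\F=\C$ and $M$ is countable. The case $\F=\R$ is due to Aoki \cite{aoki}, again for countable $M$. We deduce Theorem \ref{thm:main} from a statement about arbitrary compact spaces (see \ref{thm:local} and \ref{thm:htpy}).

\begin{theorem}\label{thm:introlocal}
Let $M$ be as above, $X$ a compact space, and $P$ a finitely generated projective $C(X)[M]$-module. Then $P$ becomes free on a compact neighborhood of any given point of $X$. Moreover, the pull-backs of $P$ along homotopic maps from a compact space to $X$ are isomorphic.
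\end{theorem}

Taking $M=\Z^n$, we recover the homotopy invariance of $K_{-n}(C(X))$ (see \ref{cor:rosenberg}). This was conjectured by Rosenberg \cite{ros05}, and proved in \cite{ct} for $\F=\C$ and in \cite{aoki} for $\F=\R$. Friedlander and Walker \cite{fw} had earlier shown that the negative $K$-groups vanish for complex functions on a simplex.

The proof in \cite{ct} follows a plan of Rosenberg \cite{ros90}, and treats the theorem as a lifting problem for an infinite-dimensional homogeneous space of $\GL(\C[M])$. It develops a theory of large semi-algebraic groups, and proves a fibration theorem for their quotients using Brumfiel's quotient theorem and Hardt's triviality theorem. It then compares two topologies on the homogeneous space by computing $K_0(\ell^\infty(\C)[M])$, using Swan's extension of Gubeladze's theorem, Hironaka's desingularization and Jouanolou's device. Aoki gives a different proof of the $K$-theoretic consequences, by descent. For the freeness statement he reuses the argument of \cite{ct}, with a new input in the real case.

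\medskip

Our proof has three steps. First, let $\omega$ be an ultrafilter on the set $X$, and consider the bounded continuous functions defined on locally closed sets belonging to $\omega$. Their germs form a valuation ring $V$, and $P$ becomes free over $V[M]$. It follows that $X$ has a finite filtration by closed subsets such that $P$ has a \emph{bounded} continuous basis over each successive difference (Proposition \ref{prop:strata}).

Second, suppose that $P$ has a basis over a closed set $Z$ and a bounded basis over $X\setminus Z$. The latter extends to the closure of its graph, which is compact. Over $Z$ the two bases differ by an invertible matrix. We extend this matrix to a neighborhood and use it to correct the second basis, which then descends to a neighborhood of $Z$ in $X$ (Lemma \ref{lem:glue}). Induction on the filtration shows that $P$ is locally free. The third step is the usual partition of unity argument for vector bundles.

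Besides general topology, we use three known results: the version of Gubeladze's theorem over regular local rings, which comes from Swan's work (\ref{thm:swan}); Zariski's local uniformization theorem (\ref{thm:zariski}); and the fact that compact semi-algebraic sets are neighborhood retracts (\ref{thm:retract}). The first two replace the theorems of Swan and Hironaka used in \cite{ct}, and do not involve continuous functions. No topology on $\GL(\F[M])$ or its quotients is needed, which is why $M$ need not be countable. No result of \cite{ct} or \cite{aoki} is used. The criteria for general functors and homology theories in \cite[Theorems 1.3 and 1.4]{ct} are separate results, which we do not treat.

Several of the ideas have precedents. That boundedness is the essential point is the lesson of the algebraic compactness theorem of \cite{ct}. Correcting a lift by means of a retraction, and then descending it to a push-out, also occurs there, in the study of split exact functors. Our filtration, together with the compactified strata, is a cd cover in the sense of Aoki \cite[\S3]{aoki}, who obtains such covers from cdh covers of varieties. Producing it by an ultrafilter is modeled on the description of the points of the rh and cdh topologies by valuation rings \cite{gl,gk}. The ring $V$ is a variant of the ring of finite elements in nonstandard analysis.

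\medskip

Section \ref{sec:val} constructs the filtration, Section \ref{sec:local} proves local freeness, and Section \ref{sec:app} derives homotopy invariance, Theorem \ref{thm:main} and Rosenberg's conjecture.

\section{Valuation rings and bounded frames.}\label{sec:val}

From now on $M$ is a fixed abelian, cancellative, torsion-free, seminormal monoid. Thus $M$ embeds in its group of differences, this group is torsion-free, and an element $x$ of the group lies in $M$ whenever $2x$ and $3x$ do.

\subsection{Monoid algebras over valuation rings.}

By a \emph{valuation ring} we mean an integral domain in which, of any two elements, one divides the other. Fields are allowed.

The following form of Gubeladze's theorem results from work of Swan \cite{swan} and Bhatwadekar--Rao \cite{br}. It is stated explicitly, for all regular local rings containing a field of characteristic zero, in \cite[Theorem 1.2(1)]{mk} (take $m=n=0$ there).

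\begin{theorem}[Gubeladze, Swan]\label{thm:swan}
Let $R$ be the localization of a smooth $\F$-algebra at a prime ideal. Then finitely generated projective $R[M]$-modules are free.
\end{theorem}

\begin{remark}
Theorem \ref{thm:swan} is also a formal consequence of Gubeladze's theorem over fields. Let $F(B)$ be the pointed set of isomorphism classes of projective $B[M]$-modules of rank $n$. The functor $F$ commutes with filtered colimits. It is trivial on $k[t_1,\dots,t_d]$ for every field $k$ and every $d\ge0$, by Gubeladze's theorem for $\N_0^d\times M$. If $B\to B'$ is \'etale and $B/f\cong B'/f$, then every class in $F(B')$ which is trivial over $B'_f$ comes from a class in $F(B)$ which is trivial over $B_f$, by patching with a free module. These three properties imply that $F(R)\to F(\Frac R)=*$ has trivial kernel, by Colliot-Th\'el\`ene and Ojanguren \cite[Th\'eor\`eme 1.1]{cto}; see also \cite[Proposition 3.3.4]{ahw}.
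\end{remark}

\begin{theorem}[Zariski \cite{zariski}; see {\cite[Theorem 1]{popescu}} for this formulation]\label{thm:zariski}
A valuation ring containing a field $k$ of characteristic zero is a filtered union of smooth $k$-subalgebras.
\end{theorem}

\begin{corollary}\label{cor:val}
If $V$ is a valuation ring containing $\F$, then finitely generated projective $V[M]$-modules are free.
\end{corollary}

\begin{proof}
An idempotent matrix over $V[M]$ involves finitely many elements of $V$. These lie in a smooth $\F$-subalgebra $B\subset V$. Let $\mathfrak p$ be the intersection of $B$ with the maximal ideal of $V$. Then $B_{\mathfrak p}\subset V$, and the image of the idempotent is already free over $B_{\mathfrak p}[M]$, by Theorem \ref{thm:swan}.
\end{proof}

\subsection{Frames.}

For a topological space $Y$, let $C_b(Y)$ be the ring of bounded continuous functions $Y\to\F$, and put
\[
A(Y)=C_b(Y)[M].
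\]
If $Y$ is compact, then $A(Y)=C(Y)[M]$. A matrix over $A(Y)$ is the same thing as a bounded continuous map from $Y$ to a finite-dimensional $\F$-vector space of matrices over $\F[M]$. Identities between such matrices can be checked pointwise.

Let $X$ be compact. A finitely generated projective $A(X)$-module is, up to isomorphism, the image of an idempotent matrix $e\in M_r(A(X))$.

\begin{definition}
Let $f\colon Y\to X$ be a continuous map, for instance the inclusion of a subspace. A \emph{frame} of $e$ over $Y$ is a pair $(a,b)$ of matrices over $A(Y)$, of sizes $r\times n$ and $n\times r$ for some $n\ge0$, such that
\[
ab=e\circ f,\qquad ba=1_n.
\]
\end{definition}

A frame exists if and only if the image of $e\circ f$ is a free $A(Y)$-module. Note that frames are bounded by definition, and that they can be pulled back, in particular to subspaces. If $Y\neq\varnothing$, then any two frames $(a,b)$ and $(a',b')$ over $Y$ have the same size $n=\tr(e\circ f)$, and
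\begin{equation}\label{eq:change}
(a',b')=(ah,h^{-1}b),
\end{equation}
where $h=ba'\in\GL_n(A(Y))$ has inverse $b'a$.

\subsection{The stratification.}

\begin{proposition}\label{prop:strata}
Let $X$ be compact and $e\in M_r(A(X))$ idempotent. Then there are closed subsets
\[
\varnothing=Z_0\subset Z_1\subset\dots\subset Z_s=X
\]
such that $e$ has a frame over each $Z_j\setminus Z_{j-1}$.
\end{proposition}

\begin{proof}
Let $\omega$ be an ultrafilter on the set $X$. Form the filtered colimit
\[
V=\varinjlim_{L\in\omega,\ L\text{ locally closed}}C_b(L)
\]
along the restriction maps. This is a nonzero $\F$-algebra, and we claim that it is a valuation ring. Let $f,g\in C_b(L)$, with $L\in\omega$ locally closed. Then $L$ is the union of the locally closed sets
\[
\{f=g=0\},\qquad \{g\neq0,\ |f|\le|g|\},\qquad \{|g|<|f|\},
\]
so one of them belongs to $\omega$. On the first set both functions vanish; on the second $f/g$ is bounded and continuous; on the third $g/f$ is. Hence one of $f,g$ divides the other in $V$. If $fg=0$ on $L$, then one of the sets $\{f=0\}$, $\{g=0\}$ belongs to $\omega$, so $V$ is a domain. The claim is proved.

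By Corollary \ref{cor:val}, there are matrices $a,b$ over $V[M]=\varinjlim A(L)$ with $ab=e$ and $ba=1$. Only finitely many coefficients and equations are involved, so $e$ has a frame over some locally closed $L\in\omega$.

It follows that $X$ is covered by finitely many locally closed sets $L_1,\dots,L_m$ over each of which $e$ has a frame. Otherwise the complements of all such sets would have the finite intersection property, and an ultrafilter containing these complements would contradict the previous paragraph.

Write $L_i=F_i\setminus F_i'$ with $F_i$ and $F_i'$ closed. Let $\mathcal L$ be the finite lattice of closed sets generated by $\varnothing$, $X$ and all the $F_i,F_i'$. Choose a maximal chain $\varnothing=Z_0\subsetneq\dots\subsetneq Z_s=X$ in $\mathcal L$. For $F\in\mathcal L$, maximality forces $Z_{j-1}\cup(F\cap Z_j)$ to be $Z_{j-1}$ or $Z_j$. So $Z_j\setminus Z_{j-1}$ is either contained in $F$ or disjoint from it. The same alternative then holds with $L_i$ in place of $F$. Since the $L_i$ cover $X$, the set $Z_j\setminus Z_{j-1}$ lies in one of them.
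\end{proof}

\section{Gluing and local triviality.}\label{sec:local}

\subsection{Extension of invertible matrices.}

A compact semi-algebraic set is homeomorphic to a finite simplicial complex \cite[Theorem 9.2.1]{bcr}, and is therefore locally contractible. By \cite[Theorem A.7]{hatcher}, this gives the following classical fact.

\begin{theorem}\label{thm:retract}
Every compact semi-algebraic subset of a finite-dimensional real vector space is a retract of an open neighborhood.
\end{theorem}

\begin{lemma}\label{lem:extend}
Let $E$ be a closed subset of a compact space $Y$, and let $h\in\GL_n(A(E))$. Then $h$ extends to an element of $\GL_n(A(O))$ for some open neighborhood $O$ of $E$ in $Y$.
\end{lemma}

\begin{proof}
The map $(h,h^{-1})$ sends $E$ into a closed Euclidean ball $B$ in a finite-dimensional subspace $W\subset M_n(\F[M])\times M_n(\F[M])$. Its image lies in the compact semi-algebraic set
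\[
S=\{(u,v)\in B: uv=vu=1_n\}.
\]
Let $\rho\colon\Omega\to S$ be a retraction, with $\Omega\subset W$ open. By Tietze's theorem, $(h,h^{-1})$ extends to a continuous map $\phi\colon Y\to W$. Put $O=\phi^{-1}(\Omega)$. The two components of $\rho\circ\phi\colon O\to S$ are mutually inverse matrices over $A(O)$ which extend $h$ and $h^{-1}$.
\end{proof}

\subsection{The local triviality theorem.}

\begin{lemma}\label{lem:glue}
Let $X$ be compact, $e\in M_r(A(X))$ idempotent, and $Z\subset X$ closed. If $e$ has a frame over $Z$ and a frame over $U=X\setminus Z$, then it has a frame over a neighborhood of $Z$.
\end{lemma}

\begin{proof}
Regard the frame over $U$ as a bounded continuous map from $U$ to a finite-dimensional space $W$ of pairs of matrices. Let $Y\subset X\times W$ be the closure of its graph, and $p\colon Y\to X$ the projection. By boundedness, $Y$ is compact. The graph is closed in $U\times W$, so $p$ is bijective over $U$. The equations defining a frame hold on the graph and hence on its closure. Thus the projection $Y\to W$ is a frame $(a,b)$ of $e$ over $Y$.

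Put $E=p^{-1}(Z)$. If $E$ is empty, then $U=p(Y)$ is closed, so $Z$ is a neighborhood of itself and we are done. Otherwise let $(c,d)$ be a frame over $Z$. By \eqref{eq:change}, there is an $h\in\GL_n(A(E))$ such that
\begin{equation}\label{eq:match}
(c\circ p,\,d\circ p)=(ah,\,h^{-1}b)\quad\text{on }E.
\end{equation}
Extend $h$ to an open neighborhood $O$ of $E$ by Lemma \ref{lem:extend}. The compact set $p(Y\setminus O)$ is disjoint from $Z$, so $Z$ has a compact neighborhood $N$ with $p^{-1}(N)\subset O$. Consider the map
\[
q\colon Z\sqcup p^{-1}(N)\longrightarrow N
\]
given by the inclusion and by $p$. It is a continuous surjection of compact spaces, hence a quotient map. The frames $(c,d)$ on $Z$ and $(ah,h^{-1}b)$ on $p^{-1}(N)$ together form a frame over its source. This frame is constant on the fibers of $q$: over $Z$ by \eqref{eq:match}, and over $N\setminus Z$ because there the fibers are single points. It therefore descends to a frame over $N$.
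\end{proof}

\begin{theorem}\label{thm:local}
Let $X$ be compact and $e\in M_r(A(X))$ idempotent. Then every point of $X$ has a neighborhood over which $e$ has a frame.
\end{theorem}

\begin{proof}
Take the filtration of Proposition \ref{prop:strata}. We show by induction on $j$ that each $x\in Z_j$ has a neighborhood in $Z_j$ over which $e$ has a frame. For $j=0$ there is nothing to prove. If $x\notin Z_{j-1}$, then $Z_j\setminus Z_{j-1}$ is such a neighborhood. If $x\in Z_{j-1}$, then by induction $x$ has a compact neighborhood $K$ in $Z_j$ such that $e$ has a frame over $K\cap Z_{j-1}$. It also has a frame over $K\setminus Z_{j-1}\subset Z_j\setminus Z_{j-1}$. Now apply Lemma \ref{lem:glue} to the closed subset $K\cap Z_{j-1}$ of $K$.
\end{proof}

\section{Applications: projective modules and lower $K$-theory.}\label{sec:app}

\subsection{Homotopy invariance.}

We now repeat the standard argument for vector bundles (compare \cite[Proposition 1.7]{hatchervb}) in terms of frames.

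\begin{theorem}\label{thm:htpy}
Let $X$ be compact and $e\in M_r(A(X\times[0,1]))$ idempotent. Then the images of $e(-,0)$ and $e(-,1)$ are isomorphic $A(X)$-modules.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:local} and compactness, there are a finite open cover $U_1,\dots,U_m$ of $X$ and a subdivision of $[0,1]$ into finitely many closed intervals $J$ such that $e$ has a frame over every $U_i\times J$. Treating one interval at a time, we may assume that $e$ has a frame over every $U_i\times[0,1]$.

Choose a partition of unity $\phi_1,\dots,\phi_m$ with $\supp\phi_i\subset U_i$, and put
\[
t_i=\phi_1+\dots+\phi_i,\qquad e_i(x)=e(x,t_i(x))\qquad(0\le i\le m).
\]
Then $e_0=e(-,0)$ and $e_m=e(-,1)$. Fix $i\ge1$ and a frame $(a,b)$ over $U_i\times[0,1]$. For $x\in U_i$, set
\[
u(x)=a(x,t_i(x))\,b(x,t_{i-1}(x)),\qquad v(x)=a(x,t_{i-1}(x))\,b(x,t_i(x)).
\]
Off $\supp\phi_i$ we have $t_i=t_{i-1}$, so there $u=v=e_i=e_{i-1}$. Extending $u$ and $v$ by $e_i$ outside $U_i$ therefore gives matrices over $A(X)$. They satisfy $uv=e_i$ and $vu=e_{i-1}$, so the images of $e_{i-1}$ and $e_i$ are isomorphic.
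\end{proof}

Theorems \ref{thm:local} and \ref{thm:htpy} together give Theorem \ref{thm:introlocal}.

\subsection{The parametrized Gubeladze theorem and Rosenberg's conjecture.}\label{subsec:free}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $e$ be an idempotent matrix over $C(X)[M]$, and let $H\colon X\times[0,1]\to X$ be a homotopy from the identity to the constant map with value $x_0$. By Theorem \ref{thm:htpy} applied to $e\circ H$, the image of $e$ is isomorphic to that of the constant idempotent $e(x_0)$. The latter module is extended from a finitely generated projective $\F[M]$-module, which is free by the case $R=\F$ of Theorem \ref{thm:swan}.
\end{proof}

\begin{corollary}[Rosenberg's conjecture]\label{cor:rosenberg}
For every $n>0$, the functor $X\mapsto K_{-n}(C(X))$ on compact spaces is homotopy invariant.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:htpy} for $M=\Z^n$, the functor $X\mapsto K_0(C(X)[\Z^n])$ is homotopy invariant. For any ring $R$, the group $K_{-n}(R)$ is a natural direct summand of $K_0(R[\Z^n])$, by Bass' fundamental theorem \cite[Chapter XII, \S7]{bass}.
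\end{proof}

\begin{remark}
In \cite{ct}, Swan's theorem is used in large ranks, and the resulting stable information is transferred to a fixed rank by a lemma on topological groups (Section 5.1 of the arXiv version). That lemma asserts that $H/(H\cap H')\to G/H'$ is a topological embedding whenever $H$ and $H'$ are closed subgroups of a Hausdorff compactly generated group $G$. In this generality it fails, as $G=\R$, $H=\Z$, $H'=\sqrt2\,\Z$ shows. The proof above needs no such step, since Theorem \ref{thm:swan} holds in every rank.
\end{remark}

\end{document}
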